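\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\ph}{\rho_{\rm ph}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A stable Schwarz lemma and the distance between finite dimensional complete Pick spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

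\begin{abstract}
Ofek, Pandey and Shalit proved that a sequence of $n$-point subsets of the unit ball converges, modulo automorphisms, if and only if the associated quotients of the Drury-Arveson space converge in a Banach-Mazur type distance, and if and only if the multiplier algebras do. We give a short proof of this theorem. Both of the difficult implications are replaced by a single inequality, obtained by expanding the squared norm of one vector. As the inequality involves only scalar multipliers, the theorem remains true with the operator norm in place of the completely bounded norm. This settles a question left open by those authors.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a simple explanation of the fact that the multiplier algebra of a finite subset of the unit ball determines that subset in a stable way. We assume only the elementary theory of reproducing kernel Hilbert spaces (RKHSs), as presented in \cite{AM}.

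\subsection{Background on the quantitative isomorphism problem}

Let $d\in\bN\cup\{\infty\}$ and let $\bB_d$ be the open unit ball of $\bC^d$, where $\bC^\infty=\ell^2$. The Drury-Arveson space $H^2_d$ has the reproducing kernel
\[
k(z,w)=k_w(z)=\frac{1}{1-\ip{z}{w}},\qquad z,w\in\bB_d .
\]
A finite set $X\subset\bB_d$ gives rise to the space $\cH_X=H^2_d\big|_X$ and to its multiplier algebra $\cM_X$. Up to isometric isomorphism, each of these objects determines $X$ modulo the group $\Aut(\bB_d)$ of biholomorphic automorphisms; see Davidson, Ramsey and Shalit \cite{DRS} and Rochberg \cite[Theorem 7]{Roc}. Hartz \cite[Section 3]{Har} showed more generally how to read off a Pick kernel from the norm of its multiplier algebra.

Ofek, Pandey and Shalit \cite{OPS} introduced distances $\tilde\rho_s$ between sets, $\rho_{RK}$ between spaces and $\rho_M$ between algebras. Their main result \cite[Theorem 5.4]{OPS} is that the three distances have the same convergent sequences. Deb, Nureliyan and Shamovich \cite{DNS} use this theorem in their study of families of complete Pick spaces, and Watted \cite{Wat} has obtained analogues for homogeneous varieties. The only earlier proof that we know of is the original one.

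\subsection{What this paper adds}

It is easy to pass from sets to spaces and from spaces to algebras. The work lies in going back, and in \cite{OPS} this takes two steps. The step from algebras to spaces rests on a Schur complement argument and on two lemmas about tails of series of Schur powers \cite[Lemmas 4.5, 4.6 and Proposition 4.7]{OPS}. The step from spaces to sets requires control of the scaling factors of an RKHS isomorphism, followed by a singular value estimate for the Procrustes problem \cite[Lemma 5.2 and Proposition 5.3]{OPS}.

We go from algebras to sets directly. The tool is Lemma \ref{lem:schwarz}, which says that a multiplier that is almost extremal for the Schwarz lemma is almost linear. We apply it on each of the two sets and add the resulting inequalities.

The idea of recovering the kernel from extremal multipliers comes from \cite[Proposition 3.1]{Har}, where uniqueness of the extremal multiplier is deduced from the determinant of a $3\times3$ Pick matrix; see also \cite{GRS} and \cite[Section 8]{Roc}. Our lemma is a stable form of that uniqueness statement. For the easy directions, and for the upper bound in Proposition \ref{prop:mult}, we follow the arguments of \cite{OPS}. They are written out here, and no result of \cite{OPS} is assumed.

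\subsection{Main results}

Let $X=\{x_1,\dots,x_n\}$ and $Y=\{y_1,\dots,y_n\}$ be positioned so that $x_1=y_1=0$, and let $\varphi:\cM_X\to\cM_Y$ be the isomorphism that matches $x_i$ with $y_i$. Proposition \ref{prop:gram} states that
\[
|\ip{x_i}{x_j}-\ip{y_i}{y_j}|^2\le\frac{\|\varphi\|^2\|\varphi^{-1}\|^2-1}{1-r^2},
\]
where $r$ is the pseudohyperbolic diameter of $X$. From this we obtain Theorem \ref{thm:main}, which consists of the whole of \cite[Theorem 5.4]{OPS} and one further equivalent condition, in which completely bounded norms are replaced by operator norms. Whether this replacement is possible was left open in \cite[Remark 4.3]{OPS}.

The proof of the theorem ends in Section \ref{sec:main}. Section \ref{sec:estimates} is a supplement showing that the same inequality also gives rates of convergence.

\section{Preliminaries}

Throughout, $X=\{x_1,\dots,x_n\}$, $Y=\{y_1,\dots,y_n\}$ and $Y^{(m)}=\{y^{(m)}_1,\dots,y^{(m)}_n\}$ are subsets of $\bB_d$ with exactly $n\ge2$ points. The norm of a multiplier always means its multiplier norm.

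\subsection{Multipliers on finite sets}

Polynomials interpolate arbitrary values on $X$. Hence $\cH_X$ and $\cM_X$ consist of all functions on $X$, the vectors $k_{x_1},\dots,k_{x_n}$ are a basis of $\cH_X$, and the matrix $[k(x_i,x_j)]$ is positive definite.

We regard a function $F:X\to\bC^d$ as a row of multipliers, and write $\|F\|$ for the norm of the corresponding row operator. By the standard positivity criterion, $\|F\|\le c$ if and only if
\begin{equation}\label{eq:pick}
\big[\,(c^2-\ip{F(x_i)}{F(x_j)})\,k(x_i,x_j)\,\big]\ge0 .
\end{equation}
For $F(z)=z$ and $c=1$ every entry of this matrix is $1$, so the row of coordinate functions is a contraction. Multiplying it by a constant column, we get
\begin{equation}\label{eq:linear}
\|\ip{\cdot}{v}\|_{\cM_X}\le\|v\|,\qquad v\in\bC^d .
\end{equation}
The complete Pick property of $H^2_d$ \cite[Theorem 7.31]{AM} implies that every row multiplier of $\cH_X$ extends to a row multiplier of $H^2_d$ of the same norm. This is needed only in Proposition \ref{prop:mult}.

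\subsection{Isomorphisms of spaces and of algebras}

Following \cite{OPS}, we call linear maps $T:\cH_X\to\cH_Y$ and $\varphi:\cM_X\to\cM_Y$ an \emph{RKHS isomorphism} and a \emph{multiplier algebra isomorphism}, respectively, if for some enumeration of $Y$ and some nonzero scalars $\lambda_i$ they are given by
\begin{equation}\label{eq:iso}
Tk_{x_i}=\lambda_ik_{y_i},\qquad \varphi(f)(y_i)=f(x_i).
\end{equation}
Every algebra isomorphism $\cM_X\to\cM_Y$ has this form, because it matches up the minimal idempotents, which are the indicator functions of points. Such a map is unital, so its norm is at least $1$.

Suppose that $T$ and $\varphi$ correspond to the same enumeration. Since $M_f^*k_x=\overline{f(x)}k_x$, we have $M_{\varphi(f)}^*=TM_f^*T^{-1}$. Thus $\varphi$ is implemented by a similarity, and the completely bounded norms satisfy
\begin{equation}\label{eq:similar}
\|\varphi\|_{cb},\ \|\varphi^{-1}\|_{cb}\le\|T\|\|T^{-1}\| .
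\end{equation}

\subsection{Automorphisms of the ball}\label{subsec:aut}

For $a\in\bB_d$, let $P_a$ be the orthogonal projection onto $\bC a$. The formula
\begin{equation}\label{eq:Psi}
\Psi_a(z)=\frac{P_a(a-z)+(1-\|a\|^2)^{1/2}(I-P_a)(a-z)}{1-\ip{z}{a}}
\end{equation}
defines an involutive automorphism that exchanges $a$ and $0$. The \emph{pseudohyperbolic metric} $\ph(z,w)=\|\Psi_w(z)\|$ is invariant under automorphisms. Every $\Phi\in\Aut(\bB_d)$ satisfies
\begin{equation}\label{eq:aut}
k(\Phi(z),\Phi(w))=\frac{k(z,w)\,k(a,a)}{k(z,a)\,k(a,w)},\qquad a=\Phi^{-1}(0);
\end{equation}
see \cite[Theorem 2.2.5]{Rud}, and \cite{HS} for the automorphisms of $\bB_\infty$. In particular,
\begin{equation}\label{eq:rho}
1-\ph(z,w)^2=\frac{|k(z,w)|^2}{k(z,z)\,k(w,w)} .
\end{equation}
By \eqref{eq:aut}, the map $k_x\mapsto k(a,a)^{-1/2}k(a,x)\,k_{\Phi(x)}$ is a unitary RKHS isomorphism from $\cH_X$ onto $\cH_{\Phi(X)}$. By \eqref{eq:similar}, the corresponding isomorphism $\cM_X\to\cM_{\Phi(X)}$ is completely isometric. \emph{We may therefore move $X$ and $Y$ by two independent automorphisms without changing the norms of the isomorphisms between their spaces or their algebras.}

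\section{Distances between finite subsets of the ball}

We recall two notions from \cite[Section 3]{OPS}.

\begin{definition}
The \emph{automorphism invariant symmetric distance} is
\[
\tilde\rho_s(X,Y)=\inf_{\Phi\in\Aut(\bB_d)}\ \min_{\sigma\in S_n}\ \max_i\ \ph\big(x_i,\Phi(y_{\sigma(i)})\big).
\]
The \emph{multiplier discrepancy} $\delta_{mult}(X,Y)$ is the infimum of $\max\{\|F\|,\|G\|\}$ over all row multipliers $F,G:\bB_d\to\bC^d$ of $H^2_d$ that restrict to mutually inverse bijections $X\to Y$ and $Y\to X$.
\end{definition}

\begin{remark}
Using the Hausdorff distance between $X$ and $\Phi(Y)$ instead of the best matching gives the same convergent sequences. Indeed, the Hausdorff distance is never larger. If it is less than half of $\min_{i\ne j}\ph(x_i,x_j)$, then the points of $\Phi(Y)$ nearest to $x_1,\dots,x_n$ are distinct, so they form a matching and the two quantities agree.
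\end{remark}

\begin{lemma}\label{lem:compact}
If $\ip{y^{(m)}_i}{y^{(m)}_j}\to\ip{x_i}{x_j}$ for all $i,j$, then $\tilde\rho_s(X,Y^{(m)})\to0$.
\end{lemma}

\begin{proof}
After applying a unitary to each $Y^{(m)}$, we may assume that all the sets lie in one finite dimensional subspace. Then every subsequence has a further subsequence along which $y^{(m)}_i$ converges to some $y_i$ for each $i$. Since $\ip{y_i}{y_j}=\ip{x_i}{x_j}$, there is a unitary $U$ of $\bC^d$ with $Uy_i=x_i$. Along this subsequence $Uy_i^{(m)}\to x_i$, and so $\tilde\rho_s(X,Y^{(m)})\to0$.
\end{proof}

\section{Distances between spaces and between algebras}

The first two quantities below were introduced in \cite[Section 4]{OPS}. The third is the operator norm variant of the second.

\begin{definition}
With $T$ and $\varphi$ ranging over the isomorphisms in \eqref{eq:iso}, put
\begin{align*}
\delta_{RK}(\cH_X,\cH_Y)&=\inf\|T\|\|T^{-1}\|,\\
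\delta_{M}(\cM_X,\cM_Y)&=\min\|\varphi\|_{cb}\|\varphi^{-1}\|_{cb},\\
\delta_{B}(\cM_X,\cM_Y)&=\min\|\varphi\|\|\varphi^{-1}\|.
\end{align*}
The \emph{reproducing kernel} and \emph{multiplier Banach-Mazur distances} are $\rho_{RK}=\log\delta_{RK}$ and $\rho_M=\log\delta_M$.
\end{definition}

The minima exist because there are only $n!$ maps $\varphi$. From \eqref{eq:similar} we obtain
\begin{equation}\label{eq:chain}
1\le\delta_B(\cM_X,\cM_Y)\le\delta_M(\cM_X,\cM_Y)\le\delta_{RK}(\cH_X,\cH_Y)^2 .
\end{equation}

\section{The geometry of a set versus the structure of its algebra}\label{sec:main}

We begin by checking that nearby sets have nearby spaces.

\begin{proposition}\label{prop:easy}
If $\tilde\rho_s(X,Y^{(m)})\to0$, then $\delta_{RK}(\cH_X,\cH_{Y^{(m)}})\to1$.
\end{proposition}

\begin{proof}
After moving and renumbering each $Y^{(m)}$, we may assume that $\Psi_{x_i}(y_i^{(m)})\to0$, that is, $y_i^{(m)}\to x_i$, for every $i$. Define $T_mk_{x_i}=k_{y_i^{(m)}}$. Then
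\[
\ip{T_m^*T_mk_{x_j}}{k_{x_i}}=k(y_i^{(m)},y_j^{(m)})\longrightarrow k(x_i,x_j)=\ip{k_{x_j}}{k_{x_i}} .
\]
The $k_{x_i}$ form a basis, so $T_m^*T_m\to I$. Hence $\|T_m\|\|T_m^{-1}\|\to1$.
\end{proof}

The way back is provided by the following stable Schwarz lemma.

\begin{lemma}\label{lem:schwarz}
Suppose that $0\in X$, and let $f\in\cM_X$ satisfy $f(0)=0$. Then for all $w,x\in X$,
\[
\big(1-\ph(w,x)^2\big)\,|f(w)-\ip{w}{x}|^2\le\|f\|^2-2\re f(x)+\|x\|^2 .
\]
\end{lemma}

\begin{proof}
Since $k_0=1$ and $\ip{\cdot}{x}k_x=k_x-1$, the function $h=(f-\ip{\cdot}{x})k_x\in\cH_X$ is equal to $fk_x-(k_x-k_0)$. The reproducing property and $f(0)=0$ give
\[
\ip{fk_x}{k_x-k_0}=f(x)\,k(x,x),\qquad \|k_x-k_0\|^2=k(x,x)-1=\|x\|^2k(x,x).
\]
Also $\|fk_x\|_{\cH_X}^2\le\|f\|^2k(x,x)$. Expanding the square, we find that
\[
\|h\|_{\cH_X}^2\le\big(\|f\|^2-2\re f(x)+\|x\|^2\big)\,k(x,x).
\]
On the other hand, by the Cauchy-Schwarz inequality,
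\[
|f(w)-\ip{w}{x}|^2\,|k(w,x)|^2=|h(w)|^2\le\|h\|_{\cH_X}^2\,k(w,w).
\]
Combine the last two inequalities and use \eqref{eq:rho}.
\end{proof}

When $\|f\|\le\|x\|$ and $f(x)=\|x\|^2$, the lemma forces $f=\ip{\cdot}{x}$. This is the uniqueness statement of \cite[Proposition 3.1]{Har} for $\cH_X$.

\begin{proposition}\label{prop:gram}
Suppose that $x_1=y_1=0$, and let $\varphi:\cM_X\to\cM_Y$ be given by $\varphi(f)(y_i)=f(x_i)$. Put $r=\max_{i,j}\ph(x_i,x_j)$. Then for all $i,j$,
\[
(1-r^2)\,|\ip{x_i}{x_j}-\ip{y_i}{y_j}|^2\le\|\varphi\|^2\|\varphi^{-1}\|^2-1 .
\]
\end{proposition}

\begin{proof}
Let $f=\varphi^{-1}(\ip{\cdot}{y_j})$, so that $f(x_i)=\ip{y_i}{y_j}$ for every $i$. Then $f(0)=0$ and $f(x_j)=\|y_j\|^2$, while $\|f\|\le\|\varphi^{-1}\|\|y_j\|$ by \eqref{eq:linear}. Lemma \ref{lem:schwarz} with $w=x_i$ and $x=x_j$ yields
\[
(1-r^2)\,|\ip{x_i}{x_j}-\ip{y_i}{y_j}|^2\le(\|\varphi^{-1}\|^2-2)\|y_j\|^2+\|x_j\|^2 .
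\]
Exchanging the roles of $X$ and $Y$, and discarding the nonnegative left hand side, we get
\[
0\le(\|\varphi\|^2-2)\|x_j\|^2+\|y_j\|^2 .
\]
Now add the two inequalities. Since $\|\varphi\|,\|\varphi^{-1}\|\ge1$ and $\|x_j\|,\|y_j\|<1$, the sum of the right hand sides is
\[
(\|\varphi^{-1}\|^2-1)\|y_j\|^2+(\|\varphi\|^2-1)\|x_j\|^2\le\|\varphi\|^2\|\varphi^{-1}\|^2-1 .\qedhere
\]
\end{proof}

We can now prove the main theorem. Apart from condition (5), it is due to Ofek, Pandey and Shalit.

\begin{theorem}\label{thm:main}
Let $n\ge2$, and let $X,Y^{(1)},Y^{(2)},\dots$ be $n$-point subsets of $\bB_d$. As $m\to\infty$, the following conditions are equivalent.
\begin{enumerate}
\item $\tilde\rho_s(X,Y^{(m)})\to0$.
\item $\rho_{RK}(\cH_X,\cH_{Y^{(m)}})\to0$.
\item $\rho_M(\cM_X,\cM_{Y^{(m)}})\to0$.
\item The infimum of $\|\varphi\|_{cb}\|\varphi^{-1}\|_{cb}$ over all algebra isomorphisms $\varphi:\cM_X\to\cM_{Y^{(m)}}$ tends to $1$.
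\item $\delta_B(\cM_X,\cM_{Y^{(m)}})\to1$.
\end{enumerate}
When they hold, $\delta_{mult}(X,Y^{(m)})\to1$.
\end{theorem}

\begin{proof}
Conditions (3) and (4) say the same thing, since every algebra isomorphism has the form \eqref{eq:iso}. Proposition \ref{prop:easy} gives $(1)\Rightarrow(2)$, and \eqref{eq:chain} gives $(2)\Rightarrow(3)\Rightarrow(5)$.

Assume (5), and choose isomorphisms $\varphi_m$ with $\|\varphi_m\|\|\varphi_m^{-1}\|\to1$. Enumerate $Y^{(m)}$ so that $\varphi_m(f)(y_i^{(m)})=f(x_i)$. By Section \ref{subsec:aut} we may assume that $x_1=y_1^{(m)}=0$. Then $\ip{y_i^{(m)}}{y_j^{(m)}}\to\ip{x_i}{x_j}$ by Proposition \ref{prop:gram}, and (1) follows from Lemma \ref{lem:compact}.

The last claim follows from (3) and the next proposition.
\end{proof}

\begin{proposition}\label{prop:mult}
We have $1\le\delta_{mult}(X,Y)\le\delta_M(\cM_X,\cM_Y)$.
\end{proposition}

\begin{proof}
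Let $\varphi$ be as in \eqref{eq:iso}. Applying $\varphi$ to the coordinate row on $X$, which is a contraction, shows that the row $y_i\mapsto x_i$ has norm at most $\|\varphi\|_{cb}$. Likewise, the row $x_i\mapsto y_i$ has norm at most $\|\varphi^{-1}\|_{cb}$. Both rows extend to the ball with the same norms, and these are at most $\|\varphi\|_{cb}\|\varphi^{-1}\|_{cb}$. This proves the upper bound.

Suppose that the lower bound fails. Then for some enumeration of $Y$ both rows have norm at most some $c<1$. Adding $(1-c^2)[k(x_i,x_j)]$ to the matrix in \eqref{eq:pick}, we see that the matrix with entries $q_{ij}=k(x_i,x_j)/k(y_i,y_j)$ is positive definite. By symmetry, so is the matrix with entries $1/q_{ij}$. The first fact gives $|q_{12}|^2<q_{11}q_{22}$ and the second gives $|q_{12}|^2>q_{11}q_{22}$, a contradiction.
\end{proof}

\section{Explicit estimates}\label{sec:estimates}

The authors of \cite{OPS} also give rates of convergence. These are not needed for Theorem \ref{thm:main}, but rates can be read off from Proposition \ref{prop:gram} once the compactness in Lemma \ref{lem:compact} is replaced by a trace computation. That computation is borrowed from work on low rank matrix recovery; see \cite{GJZ,TBSSR}.

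\begin{proposition}\label{prop:rates}
Put $r=\max_{i,j}\ph(x_i,x_j)$ and $\eta=\big((\delta_B(\cM_X,\cM_Y)^2-1)/(1-r^2)\big)^{1/2}$. Then
\[
\tilde\rho_s(X,Y)\le\frac{\sqrt{2n\eta}}{1-r}.
\]
Moreover, there is a constant $C$, depending only on $X$, such that $\delta_{RK}(\cH_X,\cH_Y)\le1+C\varepsilon$ whenever $\varepsilon=\min\{\eta,\tilde\rho_s(X,Y)\}$ is less than $1/C$.
\end{proposition}

\begin{proof}
Write $\gamma=\max_{i,j}|\ip{x_i}{x_j}-\ip{y_i}{y_j}|$. By Proposition \ref{prop:gram} we may assume that $x_1=y_1=0$ and $\gamma\le\eta$. In particular $\|x_i\|\le r$.

Let $A$ and $B$ be the matrices whose columns are the $x_i$ and the $y_i$, viewed in a finite dimensional subspace containing both sets. By the polar decomposition, we may apply a unitary to $Y$ so that $BA^*\ge0$. Put $D=A-B$ and $S=A+B$. Then $DS^*=AA^*-BB^*$ is selfadjoint and $SS^*\ge DD^*$. Therefore, with $\|\cdot\|_2$ the Frobenius norm,
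\[
4\|A^*A-B^*B\|_2^2=\|D^*S+S^*D\|_2^2=2\tr\big((DS^*)^2\big)+2\tr(SS^*DD^*)\ge2\|D\|^4 .
\]
The left hand side is at most $4n^2\eta^2$, so $\|x_i-y_i\|^2\le2n\eta$. By \eqref{eq:Psi} we have $\ph(x_i,y_i)\le\|x_i-y_i\|/(1-r)$, and the first estimate follows.

Next, $k(y_i,y_j)$ is a smooth function of $\ip{y_i}{y_j}$. So for small $\gamma$ the map $T:k_{x_i}\mapsto k_{y_i}$ satisfies $\|T^*T-I\|=O(\gamma)$, and $\delta_{RK}(\cH_X,\cH_Y)\le1+O(\gamma)$, with constants depending only on $X$. We have arranged that $\gamma\le\eta$. Alternatively, since each $\Psi_{x_i}$ is Lipschitz near $0$, for any small $t>\tilde\rho_s(X,Y)$ we can move and renumber $Y$ so that $\gamma=O(t)$. This proves the second estimate.
\end{proof}

In view of \eqref{eq:chain}, the first estimate shows that $\tilde\rho_s\le C'(\delta_{RK}-1)^{1/4}$ whenever $\delta_{RK}<2$, where $C'$ depends only on $n$ and $r$. This is \cite[Proposition 5.3]{OPS}, with a constant independent of $d$. At small distances, the second estimate plays the role of \cite[Propositions 4.7 and 5.1]{OPS}.

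\end{document}
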